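\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sine}{\operatorname{Sine}}
\newcommand{\Conf}{\operatorname{Conf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Top}{\mathsf T}

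\title{Joint Holomorphy of the $\Sine_\beta$ Correlation Functions\\
and the Natural Boundary of the Local Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every correlation function of the $\Sine_\beta$ process is jointly analytic in the inverse temperature and the distinct positions. More precisely, the $m$-point function extends holomorphically to the product of the half-plane $\Re\beta>0$ with the universal cover of the space of $m$ distinct complex points. After division by the Vandermonde factor, it remains jointly continuous, and holomorphic in $\beta$, across all real collisions. This extends Fang's joint-continuity theorem and the $\beta$-holomorphy theorem of Li, Qu, Valk\'o and Vir\'ag, both of which concern $m=2$.

We also prove that the law of the process in a bounded interval is holomorphic on $\Re\beta>0$ in total variation, and that the imaginary axis is its natural boundary. The proof combines an energy estimate for the multi-point phase diffusion, valid for complex $\beta$, with the DLR equations and the overcrowding asymptotics at real $\beta$.
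\end{abstract}

\medskip
\noindent\textbf{Keywords.} $\Sine_\beta$ process; correlation functions; analytic continuation; Janossy densities; DLR equations; natural boundary.\\
\noindent\textbf{2020 Mathematics Subject Classification.} 60B20, 60G55, 82B21, 32D15.

\section{Introduction}

The $\Sine_\beta$ process describes the bulk of a beta ensemble at the scale of individual particles~\cite{KS,VV}. We normalize its intensity to $1/(2\pi)$ and write $\rho^{(m)}_\beta$ for its $m$-point correlation function. Since the process is a log-gas in infinite volume, a basic question is whether its local statistics depend analytically on the inverse temperature. The classical formulas~\cite{ForresterBook} are available only at special values of $\beta$ and do not answer this.

Qu and Valk\'o~\cite{QuValko} expressed the pair correlation through a diffusion and proved that it is jointly continuous for $\beta>2$ and nonzero separation. Fang~\cite{FangJoint} extended joint continuity to all of $(0,\infty)\times\R$. The strongest result known to us is due to Li, Qu, Valk\'o and Vir\'ag~\cite{LQVV}: for each $\lambda>0$, the function $\beta\mapsto\rho^{(2)}_\beta(0,\lambda)$ extends holomorphically to
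\[
 \HH:=\{\beta\in\C:\Re\beta>0\},
\]
and the extension is continuous on $\HH\times(0,\infty)$.

Less is known at higher orders. Assiotis and Najnudel~\cite{AN} represented $\rho^{(m)}_\beta$ by a stochastic zeta function. They deduced continuity in the positions at fixed $\beta$, and suggested that continuity in $\beta$ should also be provable from their formula.

Our first result treats every order and all variables at once. Put $\Delta(z):=\prod_{i<j}(z_j-z_i)$ and $\Conf_m:=\{z\in\C^m:\Delta(z)\ne0\}$. We regard the convex set $\{x\in\R^m:x_1<\dots<x_m\}$ as a subset of the universal cover $\widetilde{\Conf}_m$ by fixing a lift.

\begin{theorem}[Joint holomorphy]\label{thm:corr}
Let $m\ge2$.
\begin{enumerate}[label=(\roman*)]
\item There is a continuous function $\cR_m:\HH\times\R^m\to\C$, holomorphic in its first variable, such that
\[
 \rho^{(m)}_\beta(x)=|\Delta(x)|^\beta\,\cR_m(\beta,x)
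\]
is the $m$-point correlation function for every real $\beta>0$.
\item The restriction of this function to $\HH\times\{x_1<\dots<x_m\}$ extends to a holomorphic function on $\HH\times\widetilde{\Conf}_m$.
\end{enumerate}
\end{theorem}

Thus $\rho^{(m)}_\beta(x)$ is jointly continuous on $(0,\infty)\times\R^m$ and jointly real analytic off the diagonals. For $m=2$, part (i) contains the two theorems quoted from~\cite{FangJoint,LQVV}, and part (ii) shows that $(\beta,w)\mapsto\rho^{(2)}_\beta(0,\ee^w)$ extends holomorphically to $\HH\times\C$.

The dependence on $\beta$ is in fact analytic for every bounded local observable. For a bounded interval $I$, let $\mu_{\beta,I}$ be the law of the restriction of $\Sine_\beta$ to $I$.

\begin{theorem}[Holomorphy of the local law]\label{thm:law}
The map $\beta\mapsto\mu_{\beta,I}$ extends holomorphically to $\HH$, with values in the Banach space of complex measures on finite configurations in $I$ under the total variation norm.
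\end{theorem}

In particular, gap probabilities and joint distributions of counts are real analytic in $\beta>0$, and no bounded local observable detects a phase transition. The domain in Theorem~\ref{thm:law} is the largest possible.

\begin{theorem}[Natural boundary]\label{thm:boundary}
Let $I$ have positive length, and let $p_n(\beta)$ be the $\mu_{\beta,I}$-mass of the configurations with at least $n$ points. There is no disc $O$ centered on the imaginary axis such that all the $p_n$ continue holomorphically to $\HH\cup O$ with
\[
 \sup_O|p_n|\le\exp\bigl(o(n^2\log n)\bigr).
\]
Consequently, $\beta\mapsto\mu_{\beta,I}$ cannot be continued across any point of the imaginary axis.
\end{theorem}

The proof of the first two theorems plays a crude bound for complex $\beta$ against a strong bound for real $\beta$. An energy estimate shows that counting moments of order $n$ continue to $\HH$ and have size at most $\ee^{Cn^2}$ there. For real $\beta$, the probability of $n$ points in a bounded interval is at most $C\ee^{-cn^2\log n}$. The two-constants theorem carries the second bound into the half-plane, where it absorbs every later loss of order $\ee^{Cn^2}$. The DLR equations supply the regularity in the positions that turns moments into densities.

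The combination of a truncated energy estimate, Vitali's theorem and the two-constants theorem is used in~\cite{LQVV} for the Fourier coefficients of a single phase. The new ingredients here are a norm that controls arbitrarily many phases together with their winding, and the passage from counting moments to densities. The norm is built from the classical M\"obius-invariant $H^{1/2}$ seminorm on the circle. Lemma~\ref{lem:cross} is a form of Bernstein's theorem on separately analytic functions (see~\cite{Siciak}), and Section~\ref{sec:space} adapts the usual contour deformation for Selberg-type integrals.

Section~\ref{sec:prelim} collects the inputs. Sections~\ref{sec:moments} and~\ref{sec:janossy} continue the counting moments and the Janossy densities. Section~\ref{sec:law} proves Theorems~\ref{thm:law} and~\ref{thm:corr}(i), Section~\ref{sec:space} proves Theorem~\ref{thm:corr}(ii), and Section~\ref{sec:boundary} proves Theorem~\ref{thm:boundary}.

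\section{Preliminaries from the phase and DLR descriptions}\label{sec:prelim}

Let $X$ be the $\Sine_\beta$ configuration, $N(I)$ its number of points in $I$, and $N(x):=N((0,x])$. The process is stationary, so a fixed real number is almost surely not in $X$.

\subsection{The phase diffusion}

Let $Z$ be a complex Brownian motion with independent standard real and imaginary parts. For $x\ge0$ and $0<\eps\le1$, let $\alpha^\eps_x$ solve
\begin{equation}\label{eq:sde}
 d\alpha^\eps_x(t)=x\,dt+\frac{2}{\sqrt{\beta t}}\Re\bigl[(\ee^{-\ii\alpha^\eps_x(t)}-1)\,dZ_t\bigr],
 \qquad \alpha^\eps_x(\eps)=0,\quad \eps\le t\le1.
\end{equation}
We use the description of Killip and Stoiciu~\cite{KS}, as recorded in~\cite[Section~2]{QuValko} with $\delta=0$ and $t=\ee^{\beta u/4}$. As $\eps\downarrow0$, the variable $\alpha^\eps_x(1)\ge0$ increases to a limit $\alpha_x$, which is continuous and strictly increasing in $x$, with $\alpha_0=0$. If $\Theta$ is independent and uniform on $[0,2\pi)$, then $\{x>0:\alpha_x\in\Theta+2\pi\Z\}$ has the law of $X\cap(0,\infty)$.

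We realize $X\cap(0,\infty)$ in this way and set
\[
 N^\eps(x):=\Bigl\lfloor\frac{\alpha^\eps_x(1)-\Theta}{2\pi}\Bigr\rfloor-\Bigl\lfloor\frac{-\Theta}{2\pi}\Bigr\rfloor.
\]
Then $N^\eps(x)$ increases to $N(x)$ almost surely, and $\E N^\eps(x)=\E\alpha^\eps_x(1)/(2\pi)=x(1-\eps)/(2\pi)$. Since both counts are integers,
\begin{equation}\label{eq:trunc}
 0\le N^\eps(x)\le N(x),\qquad \PP\bigl(N^\eps(x)\ne N(x)\bigr)\le x\eps.
\end{equation}

\subsection{Overcrowding}

Holcomb and Valk\'o~\cite[Theorem~1]{HV} proved that, for fixed $\beta,L>0$,
\begin{equation}\label{eq:HV}
 \log\PP_\beta(N(L)\ge n)=-\frac\beta2n^2\log n+O(n^2).
\end{equation}
We write $\eta_n$ for any bound of the form $C\exp(-cn^2\log(n+1))$ with $C,c>0$. The constants may change from line to line, but never depend on $n$. For fixed $\vartheta>0$, the product $\eta_n^\vartheta\ee^{Cn^2}$ is again of the form $\eta_n$.

\begin{lemma}[A uniform interval]\label{lem:uniform}
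There is a nondegenerate compact interval $B\subset[1,2]$ such that, for every $L>0$ and uniformly in $\beta\in B$,
\[
 \PP_\beta(N(L)\ge n)\le\eta_n,\qquad
 \E_\beta\bigl[N(L)^n\one_{N(L)\ge n}\bigr]\le\eta_n,\qquad
 \E_\beta\ee^{sN(L)}\le\ee^{C(1+s^2)}\quad(s\ge0).
\]
\end{lemma}

\begin{proof}
The variable $\alpha^\eps_1(1)$ is $L^2$-continuous in $\beta$, so $\PP_\beta(N^\eps(1)\ge n)$ is continuous in $\beta$. Its supremum over $\eps$ is $\PP_\beta(N(1)\ge n)$, which is therefore lower semicontinuous. Hence the sets
\[
 \bigl\{\beta\in[1,2]:\PP_\beta(N(1)\ge n)\le M\ee^{-n^2(\log n)/4}\text{ for all }n\ge1\bigr\},\qquad M=1,2,\dots,
\]
are closed. By~\eqref{eq:HV} they cover $[1,2]$, and by Baire's theorem one of them contains an interval $B$. Covering $(0,L]$ by $\lceil L\rceil$ unit intervals gives the first bound. The other two follow by summation.
\end{proof}

The interval $B$ is fixed from now on.

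\subsection{The DLR equations}

Let $I=(-R,R)$. Dereudre, Hardy, Lebl\'e and Ma\"ida~\cite[Theorem~1.1]{DHLM} proved that, for $u\in I$, the limit
\[
 \omega(u):=\lim_{p\to\infty}\prod_{y\in X,\ R\le|y|\le p}(1-u/y)^\beta
\]
exists and is positive almost surely. They also proved that, given $X\setminus I$ and $N(I)=n$, the points in $I$, listed in random order, have density
\begin{equation}\label{eq:dlr}
 \frac1{Z_n}|\Delta(u)|^\beta\prod_{i=1}^n\omega(u_i),\qquad u\in I^n,
\end{equation}
where $Z_n$ is the normalizing integral. The statement does not depend on the normalization of the intensity.

Almost surely $\sum_{y\in X\setminus I}y^{-2}<\infty$. Convergence of the product at one $u\ne0$ therefore implies convergence of the symmetric sum of $1/y$. It follows that $\log\omega$ extends holomorphically to $|z|<R$, with
\begin{equation}\label{eq:omega2}
 (\log\omega)''(z)=-\beta\sum_{y\in X\setminus I}(z-y)^{-2}.
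\end{equation}

\subsection{Interpolation}

Call an open disc $U$ \emph{admissible} if its center is real, $B\subset U$ and $\overline U\subset\HH$. Every compact subset of $\HH$ lies in an admissible disc. For each admissible $U$, fix an admissible $U'\supset\overline U$.

The harmonic measure of $B$ in $U'\setminus B$ is bounded below on $U\setminus B$. The two-constants theorem~\cite[Section~4.3]{Ransford} thus gives $\vartheta=\vartheta(U)\in(0,1)$ such that
\begin{equation}\label{eq:two}
 \sup_U|g|\le\Bigl(\sup_B|g|\Bigr)^{\vartheta}\Bigl(\sup_{U'}|g|\Bigr)^{1-\vartheta}
\end{equation}
for all bounded holomorphic $g$ on $U'$. We also use Vitali's theorem: a locally bounded sequence of holomorphic functions on $\HH$ or $U'$ that converges on $B$ converges locally uniformly.

\begin{lemma}[Separate to joint holomorphy]\label{lem:cross}
For $\beta\in B$, let $g(\beta,\cdot)$ be holomorphic and bounded by $a$ on the unit polydisc of $\C^n$. Suppose that for each $\zeta\in[-\frac12,\frac12]^n$, the function $g(\cdot,\zeta)$ extends holomorphically to $U'$ with bound $b$. Then $g$ extends holomorphically to $U\times\{\max_i|\zeta_i|<\vartheta/4\}$ with bound $C^na^\vartheta b^{1-\vartheta}$, where $C$ depends only on $\vartheta$.
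\end{lemma}

\begin{proof}
By Vitali's theorem, the extension in $\beta$ is continuous in $\zeta\in[-\frac12,\frac12]^n$. Let $c_k(\beta)$, $k\in\Z^n$, be the Fourier coefficients of $\phi\mapsto g(\beta,\frac12\cos\phi_1,\dots,\frac12\cos\phi_n)$. They are holomorphic and bounded by $b$ on $U'$. Since $\cosh1<2$, a contour shift gives $|c_k|\le a\ee^{-|k|_1}$ on $B$. Hence $|c_k|\le a^\vartheta b^{1-\vartheta}\ee^{-\vartheta|k|_1}$ on $U$ by~\eqref{eq:two}. The Chebyshev polynomials satisfy $|T_j(z)|\le\ee^{j\vartheta/2}$ for $|z|\le\vartheta/2$, so $\sum_kc_k(\beta)\prod_iT_{|k_i|}(2\zeta_i)$ is the required extension.
\end{proof}

\section{Counting moments for complex \texorpdfstring{$\beta$}{beta}}\label{sec:moments}

\subsection{An energy estimate for many phases}

Fix $d\ge1$, $y\in[0,\infty)^d$ and $\kappa\in(0,1]$. Consider the functions $e_k(\theta)=\ee^{\ii k\theta}$, $k\in\Z$, and $\ell(\theta)=\theta$. Declare them orthogonal, with
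\begin{equation}\label{eq:norm}
 \|e_k\|^2=|k|\quad(k\ne0),\qquad \|e_0\|=\kappa,\qquad \|\ell\|=\kappa^{-1}.
\end{equation}
We say that $e_k$ has frequency $k$ and that $\ell$ has frequency $0$. Let $\cP$ be the span of the monomials $b_1(\theta_1)\cdots b_d(\theta_d)$, with each $b_j$ taken from this list, and give it the tensor-product inner product. Define
\[
 \Top:=\sum_j\partial_j,\qquad
 \cL:=\sum_{j,l}\cos(\theta_j-\theta_l)\,\partial_j\partial_l,\qquad
 G_t:=\sum_jy_j\partial_j+\frac2{\beta t}\cL.
\]
These operators preserve $\cP$, and $G_t$ commutes with $\Top$.

\begin{lemma}[Energy estimate]\label{lem:energy}
If $f\in\cP$, $\Top f=0$, $\beta\in\HH$ and $t>0$, then
\[
 \Re\langle G_tf,f\rangle\le\kappa^2\Bigl(|y|_1+\frac{2d^2}{t\Re\beta}\Bigr)\|f\|^2.
\]
\end{lemma}

\begin{proof}
In one variable, $\partial$ is the sum of a skew-adjoint diagonal operator and the transition $\ell\mapsto e_0$, which has norm $\kappa^2$. The drift therefore contributes at most $\kappa^2|y|_1\|f\|^2$.

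Put $V_\pm:=-\ii\sum_j\ee^{\pm\ii\theta_j}\partial_j$. Then $V_-V_+=-\cL-\ii\Top$, so $\cL f=-V_-V_+f$. In one variable,
\[
 V_\pm e_k=k\,e_{k\pm1},\qquad V_\pm\ell=-\ii e_{\pm1}.
\]
Write $V_\pm=V^0_\pm+V^1_\pm$, where $V^1_\pm$ consists of the two transitions $\ell\mapsto-\ii e_{\pm1}$ and $e_{\mp1}\mapsto\mp e_0$. By~\eqref{eq:norm}, $\|V^1_\pm\|=\kappa$. The operators $V^0_+$ and $V^0_-$ are adjoint, because for $k\notin\{-1,0\}$
\[
 \langle V^0_+e_k,e_{k+1}\rangle=k|k+1|=(k+1)|k|=\langle e_k,V^0_-e_{k+1}\rangle,
\]
and all other matrix entries vanish. Summing over the $d$ variables gives
\[
 \bigl|\langle V_-g,f\rangle-\langle g,V_+f\rangle\bigr|\le2d\kappa\|g\|\,\|f\|,\qquad g\in\cP.
\]
Take $g=V_+f$ and $\sigma=2/(\beta t)$. Then
\[
 \Re\bigl(\sigma\langle\cL f,f\rangle\bigr)
 \le-\Re\sigma\,\|g\|^2+2d\kappa|\sigma|\,\|g\|\,\|f\|
 \le d^2\kappa^2\frac{|\sigma|^2}{\Re\sigma}\|f\|^2,
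\]
and $|\sigma|^2/\Re\sigma=2/(t\Re\beta)$.
\end{proof}

Translation invariance also makes point evaluation bounded. With $\langle k\rangle:=\max(1,|k|)$, we have
\begin{equation}\label{eq:lattice}
 \sum_{k\in\Z^d,\ k_1+\dots+k_d=0}\ \prod_j\langle k_j\rangle^{-1}\le(3d)^d.
\end{equation}
This is clear for $d=1$. For $d\ge2$, the coordinate of largest modulus is determined by the others, and $\langle k_{\max}\rangle$ is at least the geometric mean of the other $\langle k_j\rangle$. The sum is thus at most $d\bigl(\sum_{k\in\Z}\langle k\rangle^{-1-1/(d-1)}\bigr)^{d-1}\le d(2d+1)^{d-1}$.

The operator $\Top$ is $\ii$ times the total frequency plus a commuting nilpotent operator. So if $\Top g=0$, then $g$ contains only monomials of total frequency zero. The value $g(0)$ is the sum of the coefficients of the monomials without a factor $\ell$. By Cauchy--Schwarz and~\eqref{eq:lattice},
\begin{equation}\label{eq:eval}
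 |g(0)|\le(3d)^{d/2}\kappa^{-d}\|g\|,\qquad g\in\cP,\quad\Top g=0.
\end{equation}

\begin{lemma}[Truncated phases]\label{lem:phases}
Let $f\in\cP$ with $\Top f=0$, and let $0<\eps\le1$. Then $\beta\mapsto\E_\beta f(\alpha^\eps_{y_1}(1),\dots,\alpha^\eps_{y_d}(1))$ extends holomorphically to $\HH$, where its modulus is at most
\[
 (3d)^{d/2}\kappa^{-d}\exp\Bigl(\kappa^2|y|_1+\frac{2d^2\kappa^2\log(1/\eps)}{\Re\beta}\Bigr)\|f\|.
\]
\end{lemma}

\begin{proof}
Let $\Pi_M$ be the orthogonal projection onto the monomials all of whose frequencies have modulus at most $M$. It commutes with $\Top$. For $M$ so large that $\Pi_Mf=f$, solve
\[
 \partial_tu_M+\Pi_MG_tu_M=0,\qquad u_M(1)=f,
\]
in the finite-dimensional space $\Pi_M\cP\cap\ker\Top$. The value $u_M(\eps,0)$ is holomorphic in $\beta\in\HH$. It satisfies the stated bound by Lemma~\ref{lem:energy}, Gronwall's inequality and~\eqref{eq:eval}. By Vitali's theorem, it remains to show that it converges to the stated expectation for each real $\beta>0$.

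For such $\beta$, the operator $G_t$ generates the diffusion
\[
 d\theta_j=y_j\,dt+\frac2{\sqrt{\beta t}}\Re\bigl[\ee^{-\ii\theta_j}dZ_t\bigr].
\]
Let $u(t,\theta)$ be the expectation of $f$ at time $1$ for this diffusion started from $\theta$ at time $t\in[\eps,1]$. The coefficients are smooth and periodic in $\theta$. By the standard theory of stochastic flows~\cite{Kunita}, $u$ is smooth in $\theta$ and solves $\partial_tu+G_tu=0$. Rotation invariance of $Z$ gives $\Top u=0$. The displacement of the $j$th coordinate depends only on its starting point $\theta_j$, and is $2\pi$-periodic in it. Therefore
\[
 u(t,\theta)=\sum_{S\subset\{1,\dots,d\}}u_S\bigl(t,(\theta_j)_{j\notin S}\bigr)\prod_{j\in S}\theta_j
\]
with smooth periodic $u_S$. In particular, $u$ expands in our monomials with coefficients that decrease faster than any power, uniformly in $t\in[\eps,1]$.

The difference $w_M:=\Pi_Mu-u_M$ lies in $\Pi_M\cP\cap\ker\Top$, vanishes at $t=1$, and satisfies
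\[
 \partial_tw_M+\Pi_MG_tw_M=\Pi_MG_t(\Pi_Mu-u).
\]
The norm of the right side tends to zero uniformly in $t$, since $G_t$ shifts each frequency by at most one and its matrix entries grow polynomially. Lemma~\ref{lem:energy} and Gronwall's inequality give $\|w_M(\eps)\|\to0$. By~\eqref{eq:eval}, $u_M(\eps,0)\to u(\eps,0)$.

Finally, the generator of the vector $(\alpha^\eps_{y_j})_j$ in~\eqref{eq:sde} is
\[
 G_t+\frac2{\beta t}\Bigl(\Top-2\sum_j\cos\theta_j\,\partial_j\Bigr)\Top.
\]
Since $\Top u=0$ and $\nabla u$ grows polynomially, It\^o's formula shows that $u(t,(\alpha^\eps_{y_j}(t))_j)$ is a martingale. Thus $u(\eps,0)$ is the stated expectation.
\end{proof}

\subsection{Moments and Janossy measures}

\begin{proposition}[Counting moments]\label{prop:moments}
For $m\ge1$ and $x\in[0,L]^m$, the function $\beta\mapsto\E_\beta\prod_{j=1}^mN(x_j)$ extends holomorphically to $\HH$. On an admissible disc $U$ it is bounded by $\ee^{Cm^2}$, where $C$ depends only on $U$ and $L$.
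\end{proposition}

\begin{proof}
Let $s$ be the sawtooth function
\[
 s(\theta):=\Bigl\lfloor\frac\theta{2\pi}\Bigr\rfloor-\frac\theta{2\pi}+\frac12\sim\sum_{k\ne0}\frac{\ee^{\ii k\theta}}{2\pi\ii k}.
\]
Its Fej\'er means $s_J$ are bounded by $1/2$ and converge to $s$ off $2\pi\Z$. Take $d=2m$ and $y=(x_1,0,x_2,0,\dots,x_m,0)$, and put
\[
 f_J(\theta):=\frac1{2\pi}\int_0^{2\pi}\prod_{j=1}^m
 \Bigl(\frac{\theta_{2j-1}-\theta_{2j}}{2\pi}+s_J(\theta_{2j-1}-\phi)-s_J(\theta_{2j}-\phi)\Bigr)d\phi.
\]
Then $f_J\in\cP$ and $\Top f_J=0$. In each factor, the component of frequency $k$ has squared norm at most $\langle k\rangle^{-1}$, and the integral over $\phi$ retains only the terms of total frequency zero. Hence $\|f_J\|^2\le(3m)^m$ by~\eqref{eq:lattice}, for all $J$ and $\kappa$.

For real $\beta$, dominated convergence gives
\[
 \E f_J\bigl((\alpha^\eps_{y_j}(1))_j\bigr)\longrightarrow\E\prod_jN^\eps(x_j).
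\]
Apply Lemma~\ref{lem:phases} with $\eps=\ee^{-\nu}$, $\nu=0,1,2,\dots$, and $\kappa^2=1/(\nu+1)$. By Vitali's theorem, $\E_\beta\prod_jN^\eps(x_j)$ has a holomorphic extension $\Phi_\nu$ to $\HH$, and
\[
 |\Phi_\nu(\beta)|\le(6m)^m(3m)^{m/2}(\nu+1)^m\exp\Bigl(mL+\frac{8m^2}{\Re\beta}\Bigr).
\]
On $U'$, this is at most $\ee^{Cm^2}(\nu+1)^m$. On $B$, Cauchy--Schwarz, \eqref{eq:trunc} and Lemma~\ref{lem:uniform} give
\[
 |\Phi_{\nu+1}-\Phi_\nu|\le\bigl(\E N(L)^{2m}\bigr)^{1/2}(mL\ee^{-\nu})^{1/2}\le\ee^{Cm^2}\ee^{-\nu/2}.
\]
By~\eqref{eq:two}, $|\Phi_{\nu+1}-\Phi_\nu|\le\ee^{Cm^2}(\nu+2)^m\ee^{-\vartheta\nu/2}$ on $U$. The sum of these bounds over $\nu$ is at most $\ee^{Cm^2}$ with a larger $C$, and $\Phi_0=0$. So $\Phi_\nu$ converges locally uniformly on $\HH$. For every real $\beta>0$, monotone convergence identifies the limit with $\E_\beta\prod_jN(x_j)$.
\end{proof}

For a bounded interval $I$, the Janossy measure on $I^n$ is
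\[
 \cJ^I_{n,\beta}(\Gamma):=\E_\beta\bigl[\one_{N(I)=n}\,\#\{\text{orderings of }X\cap I\text{ that lie in }\Gamma\}\bigr].
\]
For $n=0$ it is the number $\PP_\beta(N(I)=0)$. A \emph{box} is a product of intervals.

\begin{proposition}[Janossy masses]\label{prop:boxes}
Let $I$ have length at most $L$, and let $\Gamma\subset I^n$ be a box. Then $\beta\mapsto\cJ^I_{n,\beta}(\Gamma)$ extends holomorphically to $\HH$ and is continuous in the endpoints of $\Gamma$. On an admissible disc $U$ it is bounded by $C2^n$, where $C$ depends only on $U$ and $L$.
\end{proposition}

\begin{proof}
By stationarity we may take $I=(0,b]$. For $x\in[0,b]^m$, let $F_m(\beta,x)$ be the expected number of $m$-tuples of distinct points of $X$ in $\prod_j(0,x_j]$, with $F_0=1$. If $x_{(1)}\le\dots\le x_{(m)}$ are the ordered coordinates, then
\[
 F_m(\beta,x)=\E_\beta\prod_{j=1}^m\bigl(N(x_{(j)})-j+1\bigr).
\]
By Proposition~\ref{prop:moments}, $F_m$ extends to $\HH$ and is bounded by $\ee^{Cm^2}$ on $U'$. On $B$ it is at most $\E[N(L)^m\one_{N(L)\ge m}]\le\eta_m$. Hence $|F_m|\le\eta_m$ on $U$ by~\eqref{eq:two}.

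For every real $\beta>0$, inclusion--exclusion gives
\[
 \cJ^I_{n,\beta}\Bigl(\prod_{j=1}^n(0,x_j]\Bigr)=\sum_{p\ge0}\frac{(-1)^p}{p!}F_{n+p}\bigl(\beta,(x,b,\dots,b)\bigr).
\]
Here sum and expectation may be exchanged because $\E[N(L)^n2^{N(L)}]<\infty$. The series converges uniformly on $U$, with a bound independent of $n$ and $x$. The mass of a general box is a signed sum of $2^n$ such terms. Continuity in the endpoints holds for real $\beta$ and passes to $\HH$ by Vitali's theorem.
\end{proof}

\section{Holomorphic Janossy densities}\label{sec:janossy}

Let $R\ge1$ and $I=(-R,R)$. For $x\in I^n$, put
\[
 \delta_i:=\frac{R-|x_i|}4,\qquad D_{ij}:=|x_i-x_j|+\delta_i+\delta_j,\qquad \cD(x):=\prod_{i<j}D_{ij}.
\]
Let $P_r(x)$ be the polydisc $\{z:|z_i-x_i|<r\delta_i\text{ for all }i\}$. Note that $|\Delta|\le\cD(x)$ on $P_1(x)$.

\begin{proposition}\label{prop:density}
Let $U$ be admissible and $r:=\vartheta(U)/16$. For every $R\ge1$ and $n\ge1$, there is a holomorphic function $A^R_n$ on $U\times\bigcup_{x\in I^n}P_r(x)$ such that $\cJ^I_{n,\beta}$ has density $|\Delta(u)|^\beta A^R_n(\beta,u)$ for all real $\beta\in U$. Moreover,
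\begin{equation}\label{eq:Abound}
 |A^R_n(\beta,z)|\le\eta_n\,\cD(x)^{-\Re\beta}\prod_i\delta_i^{-1},\qquad \beta\in U,\quad z\in P_r(x).
\end{equation}
The constants in $\eta_n$ depend only on $U$ and on an upper bound for $R$.
\end{proposition}

It will be important in Section~\ref{sec:space} that $r$ does not depend on $R$.

\begin{proof}
Fix $x\in I^n$ and write $\cD=\cD(x)$.

\emph{Step 1: real $\beta$.}
Let $\beta\in B$. By~\eqref{eq:dlr}, $\cJ^I_{n,\beta}$ has density $|\Delta|^\beta A$, where
\[
 A(\beta,z):=n!\,\E_\beta\Bigl[\one_{N(I)=n}\,Z_n^{-1}\prod_i\omega(z_i)\Bigr].
\]
Put $W:=\sum_{y\in X\setminus I}R^2/y^2$. If $|z-x_i|\le2\delta_i$ and $|y|\ge R$, then
\[
 \frac{\delta_i}{|z-y|}\le\frac{2\delta_i}{|x_i-y|}\le\frac{R-|x_i|}{2(|y|-|x_i|)}\le\frac R{2|y|}.
\]
Since $\beta\le2$, \eqref{eq:omega2} gives $\delta_i^2|(\log\omega)''|\le W/2$ on this disc.

Let $z\in P_1(x)$ and $v_i=\Re z_i$, and let $\xi_i$ be independent and uniform on $[v_i-\delta_i,v_i+\delta_i]\subset I$. The derivative $(\log\omega)'(v_i)$ is real, so Taylor's formula at $v_i$ gives
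\[
 \log|\omega(z_i)|\le\E_\xi\log\omega(\xi_i)+W.
\]
By scaling, $\frac12\int_{-1}^1\log|a+\delta s|\,ds\ge\log(|a|+\delta)-C$ for all real $a$ and $\delta>0$, with an absolute $C$. Applying this in $\xi_i$ and then in $\xi_j$ gives
\[
 \E_\xi\log|\xi_i-\xi_j|\ge\log\max\{\delta_i,\,|v_i-v_j|+\delta_j\}-2C\ge\log D_{ij}-C'.
\]
Restrict the integral defining $Z_n$ to the range of $\xi$ and apply Jensen's inequality. We obtain
\[
 Z_n\ge\ee^{-Cn^2-nW}\,\cD^\beta\prod_i\delta_i|\omega(z_i)|.
\]
Now $W\le C\sum_{k\in\Z}(1+k^2)^{-1}N((k,k+1])$. Convexity, stationarity and Lemma~\ref{lem:uniform} therefore give $\E\ee^{2nW}\le\ee^{Cn^2}$. Thus $A(\beta,\cdot)$ is holomorphic on $P_1(x)$, and by Cauchy--Schwarz
\begin{equation}\label{eq:realA}
 |A(\beta,z)|\,\cD^\beta\prod_i\delta_i\le n!\,\ee^{Cn^2}\PP_\beta(N(I)\ge n)^{1/2}\le\eta_n.
\end{equation}

\emph{Step 2: continuation of a polynomial multiple of $A$.}
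Fix an even integer $q\ge3+\sup_{U'}\Re\beta$. Write $z_i=x_i+\delta_i\zeta_i$, and for $\beta\in B$ define
\[
 Q(\beta,\zeta):=\cD^{\beta-q}\Delta(z)^qA(\beta,z)\prod_i\delta_i,\qquad
 g(\beta,\zeta):=\int_{-1/2}^{\zeta_1}\!\cdots\int_{-1/2}^{\zeta_n}Q(\beta,\zeta')\,d\zeta'.
\]
By~\eqref{eq:realA}, both are holomorphic and bounded by $\eta_n$ on the unit polydisc. For $\zeta\in[-\frac12,\frac12]^n$,
\[
 g(\beta,\zeta)=\int_\Gamma w_\beta\,d\cJ^I_{n,\beta},\qquad
 w_\beta(u):=\prod_{i<j}\Bigl(\frac{|u_i-u_j|}{D_{ij}}\Bigr)^{q-\beta},
\]
where $\Gamma=\prod_i(a_i,b_i]$ with $a_i=x_i-\delta_i/2$ and $b_i=x_i+\delta_i\zeta_i$.

For $S\subset\{1,\dots,n\}$, write $\partial_S=\prod_{i\in S}\partial_i$. The fundamental theorem of calculus in each variable gives
\begin{equation}\label{eq:parts}
 g(\beta,\zeta)=\sum_S\int_{\prod_{i\in S}(a_i,b_i]}\partial_Sw_\beta(v_S,a_{S^c})\,
 \cJ^I_{n,\beta}\bigl(\Gamma\cap\{u_i>v_i\text{ for }i\in S\}\bigr)\,dv_S.
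\end{equation}
Let $\beta\in U'$. On $\overline\Gamma$, each factor of $w_\beta$ is $C^2$ and bounded by $1$, and its derivatives of order $p\le2$ are bounded by $(C/D_{ij})^p$. In $\partial_Sw_\beta$, each $\partial_i$ falls on one of $n-1$ factors, and no factor is differentiated more than twice. Since $D_{ij}\ge\max(\delta_i,\delta_j)$,
\[
 |\partial_Sw_\beta|\le(Cn)^{|S|}\prod_{i\in S}\delta_i^{-1}.
\]
We have $b_i-a_i\le\delta_i$. By Proposition~\ref{prop:boxes}, formula~\eqref{eq:parts} thus extends $g(\cdot,\zeta)$ holomorphically to $U'$ with bound $\ee^{Cn^2}$.

Lemma~\ref{lem:cross} now extends $g$ to $U\times\{\max|\zeta_i|<4r\}$ with bound $\eta_n$. Hence $Q=\partial_{\zeta_1}\cdots\partial_{\zeta_n}g$ extends to the same set. By Cauchy's estimate, $|Q|\le\eta_n$ for $\max|\zeta_i|\le2r$.

\emph{Step 3: division.}
For $\beta\in B$, the function $Q$ vanishes to order at least $q$ on each hyperplane $z_i=z_j$. By the identity theorem, applied to its derivatives, the same holds for all $\beta\in U$. So $Q/\Delta^q$, and with it $A$, is holomorphic on $U\times P_{4r}(x)$.

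Let $z\in P_r(x)$, and consider the torus $\{z':|z'_i-z_i|=r\delta_i\}\subset P_{2r}(x)$. By Jensen's formula, the mean of $\log|z'_i-z'_j|$ over this torus is at least
\[
 \log\max\{|z_i-z_j|,\,r\delta_i,\,r\delta_j\}\ge\log D_{ij}-C.
\]
Since $\log|A(\beta,z)|$ is at most its mean over the torus,
\[
 |A(\beta,z)|\,\cD^{\Re\beta}\prod_i\delta_i\le\eta_n\ee^{Cqn^2}.
\]
This is~\eqref{eq:Abound}.

\emph{Step 4: identification.}
The extensions built from different centers $x$ agree for $\beta\in B$, so they agree for $\beta\in U$ and define one function $A^R_n$. If $\Gamma$ is a compact box in $I^n$, then $\int_\Gamma|\Delta|^\beta A^R_n\,du$ and $\cJ^I_{n,\beta}(\Gamma)$ are holomorphic on $U$ and equal on $B$. They are therefore equal for all real $\beta\in U$.
\end{proof}

\section{The local law and the collisions}\label{sec:law}

The bound~\eqref{eq:Abound} deteriorates near the endpoints of $I$. We avoid this by cutting the line at an empty shell. Fix an admissible $U$ and $R\ge1$, and put
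\[
 R_k:=R+1-2^{-k},\qquad I_k:=(-R_k,R_k),\qquad k\ge0.
\]
Let $\tau$ be the first $k\ge1$ for which $I_k\setminus I_{k-1}$ contains no point of $X$. It is almost surely finite. For a tuple $u$, let $\chi_k(u)=1$ if each shell $I_l\setminus I_{l-1}$ with $1\le l<k$ contains a coordinate of $u$, and let $\chi_k(u)=0$ otherwise. Then $\chi_k$ vanishes on tuples of length less than $k-1$, and it does not depend on the coordinates in $I_0$.

Decomposing according to $\tau$ and $N(I_\tau)$ gives, for real $\beta\in U$ and every measurable $F\ge0$,
\begin{equation}\label{eq:decomp}
 \E_\beta F(X\cap I_0)=\sum_{k\ge1}\sum_{n\ge k-1}\frac1{n!}\int_{I_{k-1}^n}
 F\bigl(\{u_i\}\cap I_0\bigr)\chi_k(u)|\Delta(u)|^\beta A^{R_k}_n(\beta,u)\,du.
\end{equation}
Here $A^{R_1}_0(\beta):=\cJ^{I_1}_{0,\beta}$, which is holomorphic by Proposition~\ref{prop:boxes}.

In the term with index $k$, we form $\delta_i$, $\cD$ and $P_r$ using the radius $R_k$. If $x\in I_{k-1}^n$ and $n\ge k-1$, then $\delta_i\ge2^{-k-2}\ge2^{-n-3}$. The factor $\prod\delta_i^{-1}$ is then absorbed by $\eta_n$, and~\eqref{eq:Abound} becomes
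\begin{equation}\label{eq:key}
 |A^{R_k}_n(\beta,z)|\le\eta_n\cD(x)^{-\Re\beta},\qquad \beta\in U,\quad x\in I_{k-1}^n,\quad z\in P_r(x),
\end{equation}
uniformly in $k\le n+1$.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Choose $R$ with $I\subset I_0$. By~\eqref{eq:key} and $|\Delta(u)|\le\cD(u)$, the density $\chi_k|\Delta|^\beta A^{R_k}_n$ is bounded by $\eta_n$ for $\beta\in U$. It is holomorphic in $\beta$ at each $u$, hence also as an $L^1(I_{k-1}^n)$-valued function. For each $n$ there are $n+1$ values of $k$, so the norms of the terms in~\eqref{eq:decomp} are summable, uniformly on $U$. Their images under $u\mapsto\{u_i\}\cap I$ therefore sum to a holomorphic measure-valued function on $U$. It equals $\mu_{\beta,I}$ for real $\beta\in U$. By the identity theorem, the extensions for different $U$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}(i)]
Apply~\eqref{eq:decomp} to a sum over $m$-tuples of distinct points, and put $n=m+p$. This shows that $\rho^{(m)}_\beta=|\Delta|^\beta\cR_m$ on $I_0^m$, where
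\begin{equation}\label{eq:R}
 \cR_m(\beta,x):=\sum_{k\ge1}\sum_{p\ge k-1}\frac1{p!}\int_{I_{k-1}^p}
 \chi_k(u)|\Delta(u)|^\beta\prod_{j,l}|x_j-u_l|^\beta\,A^{R_k}_{m+p}\bigl(\beta,(x,u)\bigr)\,du.
\end{equation}
The coordinates $x_j\in I_0$ have $\delta_j\ge1/8$. By~\eqref{eq:key}, the integrand is therefore bounded by
\[
 \eta_{m+p}\prod_{i<j\le m}D_{ij}^{-\Re\beta}\le C\eta_{m+p}.
\]
The integrand is continuous in $(\beta,x)\in U\times I_0^m$ and holomorphic in $\beta$, so the sum has both properties as well. Different choices of $U$ and $R$ give the same values for $\beta\in B$, by uniqueness of a continuous density. They then give the same values for complex $\beta$ by the identity theorem.
\end{proof}

\section{Continuation in the spatial variables}\label{sec:space}

We move the $m$ marked points along a complex path and drag the contour of integration in~\eqref{eq:R} with them. Because $r$ is independent of $R$, the whole deformation fits inside the domain of Proposition~\ref{prop:density} once $R$ is large.

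\begin{proof}[Proof of Theorem~\ref{thm:corr}(ii)]
Fix an admissible $U$, a real point $x$ with $x_1<\dots<x_m$, and a smooth path $z(s)$, $0\le s\le1$, in $\Conf_m$ with $z(0)=x$. We construct a continuation along this path on sets of the form $U\times(\text{ball})$.

\emph{The contour.}
Let $b$ be a smooth function on $\C$ with $b(0)=1$, supported in a disc about $0$ of radius less than $\min_{s,\,i\ne j}|z_i(s)-z_j(s)|$. The flow $h_s$ of the vector field $\zeta\mapsto\sum_jz_j'(s)b(\zeta-z_j(s))$ consists of diffeomorphisms of $\C$, and $h_s(x_j)=z_j(s)$. Choose $a>1+\max_j|x_j|$ so that every $h_s$ is the identity outside $|\zeta|<a-1$. Choose real $\psi_j\in C_c^\infty((-a,a))$ with $\psi_j(x_i)=\one_{i=j}$, and put
\[
 \varphi_{s,w}(u):=h_s(u)+\sum_j\bigl(w_j-z_j(s)\bigr)\psi_j(u),\qquad u\in\R,\quad w\in\C^m.
\]
Then $\varphi_{s,w}(x_j)=w_j$, and $\varphi_{s,w}(u)=u$ for $|u|\ge a$.

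The maps $h_s$ are uniformly bi-Lipschitz. So there is $\eps_0>0$ such that, on the set $\Omega:=\{(s,w):|w-z(s)|<\eps_0\}$, the quotient
\[
 \frac{\varphi_{s,w}(u)-\varphi_{s,w}(v)}{u-v}
\]
is bounded and bounded away from zero. It is smooth across $u=v$. Since $\Omega\times\R^2$ is contractible, the quotient has a unique continuous logarithm $\Lambda_{s,w}(u,v)$ that vanishes at $(s,w)=(0,x)$. This logarithm is smooth, and holomorphic in $w$. After decreasing $\eps_0$, it is bounded on $\Omega$ for $u,v$ in any bounded set.

Now choose $R\ge4a$ so large that $|\varphi_{s,w}|<rR/4$ on $[-a,a]$ for all $(s,w)\in\Omega$.

\emph{The continued series.}
For $u\in I_{k-1}^p$, write $v=(x,u)$ and $\varphi=\varphi_{s,w}$, applied coordinatewise. Set
\begin{align*}
 \Psi(u)&:=|\Delta(v)|^\beta\exp\Bigl(\beta\sum_{i<j}\Lambda_{s,w}(v_i,v_j)\Bigr)
 A^{R_k}_{m+p}\bigl(\beta,\varphi(v)\bigr)\prod_{l=1}^p\varphi'(u_l),\\
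 H_s(\beta,w)&:=\sum_{k\ge1}\sum_{p\ge k-1}\frac1{p!}\int_{I_{k-1}^p}\chi_k(u)\Psi(u)\,du.
\end{align*}
To bound the terms, let $\hat v_i=0$ if $|v_i|\le a$, and let $\hat v_i=v_i$ otherwise. The center $0$ has $\delta_i=R_k/4\ge R/4\ge a$. Hence $\varphi(v)\in P_r(\hat v)$ and $|\Delta(v)|\le\cD(\hat v)$. By~\eqref{eq:key},
\[
 |\Psi|\le\ee^{C(m+p)^2}\eta_{m+p}.
\]
The series therefore converges uniformly, and $H_s$ is holomorphic on $U\times\{|w-z(s)|<\eps_0\}$.

For $s=0$ and real $w$, the map $\varphi$ is an increasing diffeomorphism of $\R$ that fixes $\R\setminus I_0$, and $\Lambda_{0,w}$ is real. The substitution $u_l\mapsto\varphi(u_l)$ in~\eqref{eq:R} gives $H_0(\beta,w)=|\Delta(w)|^\beta\cR_m(\beta,w)$.

\emph{Independence of the contour.}
Fix $(\beta,w)$ and put $\xi:=\partial_s\varphi_{s,w}$. This function vanishes at each $x_j$ and has compact support in $(-a,a)$. Away from the hyperplanes $v_i=v_j$, we can write locally
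\[
 \Psi=\Phi\bigl(\varphi(u_1),\dots,\varphi(u_p)\bigr)\prod_l\varphi'(u_l),
\]
where $\Phi$ is holomorphic and independent of $s$. Indeed, $|v_i-v_j|^\beta\ee^{\beta\Lambda_{s,w}(v_i,v_j)}$ is a branch of $(\pm(\varphi(v_i)-\varphi(v_j)))^\beta$, and $\varphi(x_j)=w_j$ does not move. The chain rule gives
\begin{equation}\label{eq:div}
 \partial_s\Psi=\sum_{l=1}^p\partial_{u_l}\Bigl(\frac{\xi(u_l)}{\varphi'(u_l)}\Psi\Bigr).
\end{equation}

The function $\Psi$ is $|\Delta(v)|^\beta$ times a smooth function of $(s,u)$, and $\Re\beta>0$. So $\partial_s\Psi$ is bounded, and the expression in parentheses is absolutely continuous in $u_l$ with integrable derivative. That expression has compact support in $u_l\in(-a,a)$, where $\chi_k$ does not depend on $u_l$. Each term of~\eqref{eq:div} therefore integrates to zero against $\chi_k$. Thus $H_s(\beta,w)$ is locally constant in $s$ on $\Omega$, and the family $(H_s)$ is an analytic continuation along the path.

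The path was arbitrary, and homotopic smooth paths are smoothly homotopic. The monodromy theorem gives a holomorphic function on $U\times\widetilde{\Conf}_m$. Since $x$ was also arbitrary, $|\Delta|^\beta\cR_m$ is real analytic on the connected set $\{x_1<\dots<x_m\}$, and so agrees with this function throughout that set. Letting $U$ increase to $\HH$ completes the proof.
\end{proof}

\section{The natural boundary}\label{sec:boundary}

The exact constant in~\eqref{eq:HV} leaves no room for a larger domain.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Suppose that $O$ exists. Using $p_n(\bar\beta)=\overline{p_n(\beta)}$ and passing to a smaller disc, we may assume that $O\subset\{\Im\beta>0\}$. On $G:=\HH\cup O$, put
\[
 u_n:=\frac{\log|p_n|}{n^2\log n}\quad(n\ge2),\qquad u:=\limsup_{n\to\infty}u_n.
\]
Each $u_n$ is subharmonic. By Theorem~\ref{thm:law} and the hypothesis, $\limsup_n\sup_Ku_n\le0$ for every compact $K\subset G$. In particular $u\le0$. By~\eqref{eq:HV}, $u(\beta)=-\beta/2$ for real $\beta>0$.

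Start a planar Brownian motion $\mathsf b$ at $z\in\HH\setminus\R$, and let $\sigma$ be its hitting time of $\R$. Let $\sigma_j$ be the exit times from relatively compact open sets containing $z$ that increase to $G$. Subharmonicity gives $u_n(z)\le\E_zu_n(\mathsf b_{\sigma\wedge\sigma_j})$. By the reverse Fatou lemma,
\[
 u(z)\le\E_zu(\mathsf b_{\sigma\wedge\sigma_j})\le-\tfrac12\E_z[\mathsf b_\sigma;\ \sigma<\sigma_j].
\]
Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:bm}
 u(z)\le-\tfrac12\E_z\bigl[\mathsf b_\sigma;\ \mathsf b([0,\sigma])\subset G\bigr].
\end{equation}

If $G$ is replaced by $\HH$, the expectation in~\eqref{eq:bm} equals $\Re z$. Indeed, $\Re\mathsf b$ stopped at zero is a martingale, and it is independent of the almost surely finite time $\sigma$. If $\Im z>0$, the expectation for $G$ is strictly larger. This is because, with positive probability, the path leaves $\HH$ through $O$, returns, and reaches $(0,\infty)$ without leaving $G$. Hence
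\[
 u(z)\le-\tfrac12\Re z\quad\text{on }\HH,\qquad\text{with strict inequality when }\Im z>0.
\]
The sub-mean-value inequality for $u_n$ and the reverse Fatou lemma now give
\[
 -\frac12=u(1)\le\frac1{2\pi}\int_0^{2\pi}u\bigl(1+\tfrac12\ee^{\ii\phi}\bigr)\,d\phi<-\frac12,
\]
which is a contradiction.

A measure-valued continuation of $\mu_{\beta,I}$ across a point of the imaginary axis would be bounded in norm on a small disc. It would continue all the $p_n$ with a common bound, which we have just excluded.
\end{proof}

\section{Discussion}

The crowded configurations are responsible for both the continuation and its limit. Their weight $\exp(-\frac\beta2n^2\log n)$ dominates all the losses in Sections~\ref{sec:moments}--\ref{sec:space} as long as $\Re\beta>0$, and the same weight produces the natural boundary at $\Re\beta=0$.

Theorem~\ref{thm:boundary} concerns the local law as a whole. We have not proved that the imaginary axis is a natural boundary for an individual correlation function, such as $\rho^{(2)}_\beta(0,\lambda)$. Our estimates are also local in space. They give no information on the large-distance behavior, whose leading order changes at $\beta=2$~\cite{Assiotis}.

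\paragraph{Relation to fusion asymptotics.}
For real $\beta>0$, Assiotis and Najnudel~\cite{AN} proved that $\cR_m(\beta,\cdot)$ is strictly positive and computed its value at a full collision. Theorem~\ref{thm:corr}(i) shows that their leading fusion law holds locally uniformly in $\beta$ and persists on $\HH$. Positivity also shows that the diagonals must be removed in Theorem~\ref{thm:corr}(ii): the function $\rho^{(m)}_\beta$ vanishes there like $|x_i-x_j|^\beta$, so it cannot be holomorphic at a real collision when $\beta$ is not an integer.

Dividing by the Vandermonde factor does not remove the singularity. For $0<\beta<\frac12$, Fang~\cite{FangCritical} showed that the first correction to $\cR_2(\beta,(0,\lambda))$ at $\lambda=0$ is a nonzero multiple of $|\lambda|^{1+2\beta}$. Thus spatial continuity in Theorem~\ref{thm:corr}(i) cannot be replaced by $C^2$ regularity for all $\beta$.

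\begin{thebibliography}{99}

\bibitem{Assiotis}
T.~Assiotis,
\emph{BKT transition for $\Sine_\beta$},
arXiv:2610.13484, 2026.

\bibitem{AN}
T.~Assiotis and J.~Najnudel,
\emph{Moments of C$\beta$E field partition function, $\Sine_\beta$ correlations and stochastic zeta},
arXiv:2602.08739, 2026.

\bibitem{DHLM}
D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida,
\emph{DLR equations and rigidity for the Sine-beta process},
Comm. Pure Appl. Math. \textbf{74} (2021), 172--222.

\bibitem{FangCritical}
W.~Fang,
\emph{Critical and subcritical fusion asymptotics for $\Sine_\beta$ correlation functions},
arXiv:2609.07239, 2026.

\bibitem{FangJoint}
W.~Fang,
\emph{Joint continuity and Selberg--ODE equivalence for the $\Sine_\beta$ pair correlation function},
arXiv:2609.17596, 2026.

\bibitem{ForresterBook}
P.~J. Forrester,
\emph{Log-Gases and Random Matrices},
Princeton University Press, 2010.

\bibitem{HV}
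D.~Holcomb and B.~Valk\'o,
\emph{Overcrowding asymptotics for the $\Sine_\beta$ process},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 1181--1195.

\bibitem{KS}
R.~Killip and M.~Stoiciu,
\emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles},
Duke Math. J. \textbf{146} (2009), 361--399.

\bibitem{Kunita}
H.~Kunita,
\emph{Stochastic Flows and Stochastic Differential Equations},
Cambridge University Press, 1990.

\bibitem{LQVV}
Y.~Li, Y.~Qu, B.~Valk\'o and B.~Vir\'ag,
\emph{Analyticity of $\Sine_\beta$ pair correlations},
arXiv:2611.26344, 2026.

\bibitem{QuValko}
Y.~Qu and B.~Valk\'o,
\emph{On the pair correlation function of the $\Sine_\beta$ process},
arXiv:2509.15446, 2025.

\bibitem{Ransford}
T.~Ransford,
\emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{Siciak}
J.~Siciak,
\emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$},
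Ann. Polon. Math. \textbf{22} (1969), 145--171.

\bibitem{VV}
B.~Valk\'o and B.~Vir\'ag,
\emph{Continuum limits of random matrices and the Brownian carousel},
Invent. Math. \textbf{177} (2009), 463--508.

\end{thebibliography}
\end{document}
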